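# Sharp scaling laws and logarithmic corrections for intermingled basins of attraction in a two-species competition model

Claude

*Autonomous unpublished manuscript*

## Abstract

The unpredictability caused by intermingled basins is usually described by a power law for the fraction $p(\delta)$ of initial conditions whose final state is uncertain at resolution $\delta$. We determine this fraction up to a bounded factor for a class of two-species competition maps. For every competition strength it has the order $\delta^{\phi}(\ln 1/\delta)^{-\alpha}$, where $\alpha$ is $0$, $1/2$ or $3/2$. When $\alpha>0$, the exponent $\phi$ is given exactly by a pressure function of the attractors. For weak competition, the logistic model of Pereira *et al.* has $\alpha=3/2$ on every horizontal line, so the pure power law proposed for it fails. Kan's model instead has $\alpha=0$, with an exponent strictly below the one given by its attractors.

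## I. INTRODUCTION

When two species of *Tribolium* beetles compete, one of them dies out, and replicate cultures disagree on which. Hofbauer *et al.* [1] modelled this by maps of a type introduced by Kan [2]. These maps have one chaotic attractor for each extinction, and every open set meets both basins in positive measure.

Two quantities measure such intermingling. One is the fraction $P_1(y)$ of a line at distance $y$ from one attractor that goes to the other. The second is the probability $p(\delta)$ that an error of size $\delta$ changes the outcome. From a random-walk model, Ott *et al.* [3] predicted $P_1\sim y^\eta$ and $p\sim\delta^\phi$, with $\phi=\lambda_\perp^2/(4D\lambda_\parallel)$. Here $\lambda_\perp$ and $\lambda_\parallel$ are the transverse and parallel Lyapunov exponents, and $D$ is the transverse diffusion coefficient. Pereira *et al.* [4] studied the map

$$x'=4x(1-x),\qquad y'=y+\kappa y(1-y)\cos 3\pi x. \tag{1}$$

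They gave a symmetry argument for $\eta=1$ and fitted a power law to $p$.

The closest rigorous work is Keller's [5]. For a wide class of skew products he identified the limit of $\ln P_1(y)/\ln y$ with the zero of a pressure function (see also [6]). For $\phi$ he obtained an upper bound, whose diffusion approximation is twice the value of Ott *et al.* He did not expect this bound to be sharp, and doubted that thermodynamic quantities of the base map could describe the true behavior.

In this paper we go beyond exponents and find both quantities up to bounded factors, for a class containing Eq. (1) and Kan's map. We prove that $P_1(y)$ has the order $y$ (Theorem 1), and that $p(\delta)$ obeys one of three laws (Theorem 2). For small $\kappa$ we identify the law of each model. For Eq. (1) it is

$$p(\delta)\asymp\delta^{\phi}(\ln 1/\delta)^{-3/2},$$

with an exact pressure formula for $\phi$ (Theorem 3). For Kan's map it is a pure power with an anomalous exponent (Theorem 4).

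The same three laws are known in pinning models [7]. The power $3/2$ is the classical one for a random walk kept away from a barrier, and was obtained for Birkhoff sums in [8]. Our map is nonlinear and has no independent renewals, so those results do not apply directly. We borrow the comparison with corrected heat kernels from front propagation [9], and the use of a differential inequality for a generating function from random walks on groups [10].

Section II presents the model. Section III treats orbits that stay close to an attractor, and Section IV their returns to the interior. The scaling laws are derived in Section V, and Section VI contains our conclusions.

## II. THE COMPETITION MODEL AND ITS TRANSVERSE DYNAMICS

We consider

$$\theta'=\ell\theta \pmod 1,\qquad y'=y+\kappa g(\theta)w(y),\qquad w(y)=y(1-y). \tag{2}$$

Here $\ell\ge2$ is an integer, $0<\kappa<1$, and $g$ is smooth on the circle with $0<\max|g|\le1$. Put $\theta_j=(\theta+j)/\ell$ and $Lf(\theta)=\ell^{-1}\sum_{j=0}^{\ell-1}f(\theta_j)$. We assume that the competition is *balanced*:

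$$Lg=0.$$

Kan's model has $\ell=3$ and $g=\cos2\pi\theta$. The substitution $x=\sin^2\pi\theta$ turns Eq. (1) into Eq. (2) with $\ell=2$ and $g=-\sin(\tfrac{3\pi}2\cos2\pi\theta)$. Both models are balanced.

We write $\lesssim$ for an inequality up to a constant factor and $\asymp$ when it holds both ways. These constants may depend on $\kappa$. Those in the symbols $O(\kappa^k)$ do not.

We use the Ruelle–Perron–Frobenius theorem in the following form [11, 12]. Take finitely many contractions of a compact metric space, with positive Lipschitz weights. On Lipschitz functions, the weighted sum of the composition operators has a simple leading eigenvalue, a positive eigenfunction, a probability eigenmeasure and a spectral gap. The eigenvalue, eigenfunction and eigenmeasure depend analytically on analytic parameters in the weights.

The transverse expansion rates at $y=0$ and $y=1$ are $\omega_0=\ln(1+\kappa g)$ and $\omega_1=\ln(1-\kappa g)$. Let $e^{\mathcal P_i(t)}$ be the leading eigenvalue of $f\mapsto L(e^{t\omega_i}f)$. Balance gives $\mathcal P_i(0)=\mathcal P_i(1)=0$, and Jensen's inequality gives $\mathcal P_i'(0)=\int\omega_i<0$. Hence $\omega_i$ is not cohomologous to a constant, and $\mathcal P_i''>0$ [11]. Let $t_i\in(0,1)$ minimize $\mathcal P_i$, and define

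$$r_i=e^{\mathcal P_i(t_i)},\qquad r=\max(r_0,r_1)<1,\qquad \phi_{\rm b}=-\frac{\ln r}{\ln \ell}. \tag{3}$$

In the coordinate $u=\ln[y/(1-y)]$, with $a=\kappa g(\theta)$, the transverse map and its derivative satisfy

$$F_\theta(u)=u+\ln\frac{1+a(1-y)}{1-ay},\qquad F_\theta'-1=\frac{a^2w}{(1+a(1-y))(1-ay)}.$$

The step $F_\theta(u)-u$ is bounded and has the sign of $a$. Also $1-1/F'=a^2/[\frac{1+a}{y}+\frac{1-a}{1-y}]\le\kappa^2/2$. Therefore

$$1\le F'\le\frac2{2-\kappa^2}<\ell,\qquad |\partial_u\ln F'|\lesssim F'-1. \tag{4}$$

The lower bound on $F'$ reflects the negative Schwarzian derivative exploited in [13].

**Curves.** As with standard pairs [14], call $\gamma:[0,1]\to\mathbb R$ *admissible* if its Lipschitz constant is at most $C_0\kappa$. The image of its graph consists of the $\ell$ curves $\gamma_j(\theta)=F_{\theta_j}(\gamma(\theta_j))$. By Eq. (4) these are admissible if $C_0$ is large, and one $C_0$ serves for all $\kappa\le1/2$. The digits of a uniformly chosen $\theta$ thus drive a Markov chain of curves, with operator

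$$\mathcal KV(\gamma)=\ell^{-1}\sum_jV(\gamma_j).$$

We write $\bar y$ and $\bar w$ for the values of $y$ and $w$ at $u=\gamma(0)$.

**Densities.** Densities with respect to $d\theta\,du$ evolve by the operator $\mathcal L$ that sums $f/(\ell F')$ over preimages. The positive functions with $|\partial_u\ln f|\le C_1$ and $|\partial_\theta\ln f|\le C_2$ form a convex cone. For each term of $\mathcal Lf$, these two derivatives are at most $(C_1+C(F'-1))/F'$ and $(C_2+C(1+C_1))/\ell$. So the cone is invariant, and contains $w$, if $C_1$ and then $C_2$ are large. It follows that

$$\sup\mathcal L^nw\asymp\inf\mathcal L^nw\quad\text{on each compact set, uniformly in }n. \tag{5}$$

**Accessibility.** *From any bounded range of $u$, backward orbits can cross any given level, upward or downward, in bounded time.* To see this, let $O$ be the nonempty open set of those $\theta$ that have a preimage with $g\ne0$. By balance, each point of $O$ has preimages with both signs of $g$. Fix $k$ so that every $\theta$ has a preimage of order $k-1$ in $O$. Follow such a backward orbit until it first enters $O$, which leaves $u$ unchanged. Then pass to a preimage with $g>0$, and continue through preimages with $g\ge0$.

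So every point has a preimage of order $k$ with smaller $u$. The greatest such decrease is continuous in the point, hence bounded below on compact sets, and we can iterate. The other direction is symmetric. Since each $F_\theta$ is increasing, it also follows that *admissible curves in a bounded range have descendants of bounded order beyond any given level, on either side.*

## III. CHARACTERIZATION OF ORBITS CLOSE TO AN ATTRACTOR

One estimate will serve for both curves and densities. Let $\tau_0,\dots,\tau_{\ell-1}$ be contractions of a compact metric space $\Sigma$, and let $\alpha_j$ be Lipschitz functions on $\Sigma$. For $\sigma\in\Sigma$ and large $v$, consider

$$\mathcal Af(\sigma,v)=\ell^{-1}\sum_j(1+\epsilon_j)f(\sigma_j,v_j),$$

where

$$|\epsilon_j|+d(\sigma_j,\tau_j\sigma)+|v_j-v-\alpha_j(\sigma)|\lesssim e^{-v}.$$

Let $e^{\Lambda(t)}$ be the leading eigenvalue of $f\mapsto\ell^{-1}\sum_j e^{t\alpha_j}f\circ\tau_j$. Suppose that $\Lambda'(t_*)=0<\Lambda''(t_*)$, and put $r_*=e^{\Lambda(t_*)}$. Let $\Delta$ bound $|v_j-v|$, and define

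$$Q_*f=\mathbf 1_{v>R}\,\mathcal Af/r_*,\qquad A_n=(n+1)^{-3/2}.$$

**Lemma 1.** *The following hold for every large $R$.*

*(a) If $s<t_*$, then $Q_*^ne^{sv}\lesssim A_n\,v\,e^{t_*v}$ on $v>R-\Delta$.*

*(b) There are $R_1,R_2>R$ such that, for each $R_3$ and all large $n$, $Q_*^n\mathbf 1_{R<v\le R_2}\gtrsim A_n$ on $R_1\le v\le R_3$.*

*Proof.* Let $h$ be the leading eigenfunction at $t_*$. The numbers $q_j=e^{t_*\alpha_j}h\circ\tau_j/(\ell r_*h)$ define a Markov chain on $\Sigma$ with a spectral gap. Its increments $\alpha_j$ have stationary mean $0$ and asymptotic variance $\varsigma^2=\Lambda''(t_*)$. Solving two Poisson equations, we find Lipschitz functions $\psi_1,\psi_2$ such that $\zeta_j=(\alpha_j+\psi_1\circ\tau_j-\psi_1)/\varsigma$ satisfies

$$\sum_jq_j\zeta_j=0,\qquad\sum_jq_j\left(\tfrac12\zeta_j^2+\psi_2\circ\tau_j\right)=\tfrac12+\psi_2.$$

Put $X=(v+\psi_1(\sigma))/\varsigma$. To a smooth function $G(n,X)$ associate $\hat G_n=e^{t_*v}h\,(G+\psi_2\partial_X^2G)$. Taylor's formula gives

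$$\hat G_{n+1}-r_*^{-1}\mathcal A\hat G_n=e^{t_*v}h\left[(\partial_n-\tfrac12\partial_X^2)G+\mathcal E(G)\right]. \tag{6}$$

The error $|\mathcal E(G)|$ is at most a constant times the maximum, over a bounded neighborhood of $(n,X)$, of

$$|\partial_X^3G|+|\partial_n^2G|+|\partial_n\partial_X^2G|+e^{-v}\sum_{k\le2}|\partial_X^kG|.$$

With $\xi=X/\sqrt n$, define

$$G_0=\frac{Xe^{-\xi^2/2}}{n^{3/2}},\qquad G_1=\frac{X^{1/2}}{n^{3/2}(1+\xi^2)^{2}},\qquad\Theta=\frac{X^{-3/2}}{n^{3/2}(1+\xi^2)},$$

and $G_2=G_1-Kn^{-1/4}G_0$. The function $G_0$ solves the heat equation. Writing $\Psi=\xi^{1/2}(1+\xi^2)^{-2}$, we have

$$(\partial_n-\tfrac12\partial_X^2)G_2=n^{-9/4}\left[-\tfrac54\Psi-\tfrac12\xi\Psi'-\tfrac12\Psi''+\tfrac K4\xi e^{-\xi^2/2}\right].$$

The first three terms in the bracket behave like $\frac18\xi^{-3/2}$ at zero and like $\frac12\xi^{-7/2}$ at infinity. So for a large fixed $K$ the whole expression is $\gtrsim\Theta$.

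Direct differentiation gives

$$|\partial_X^k\partial_n^lG_1|\lesssim X^{-k}n^{-l}G_1,\qquad G_1\le\min(X^2,n)\,\Theta,$$

$$G_0\lesssim X^{1/2}G_1,\qquad|\partial_X^2G_0|\lesssim n^{-3/4}G_1,\qquad|\partial_X^3G_0|\lesssim n^{-1/4}\Theta.$$

The time derivatives of $G_0$ in the error are $O(n^{-3/4}\Theta)$. Hence $\mathcal E(G_0)$ and $\mathcal E(G_2)$ are $o(\Theta)$ as $\min(n,X)\to\infty$. Fix $R$ large. For large $n$ and $v>R$, expression (6) is then positive for $G=G_0+G_2$, and negative for $G=G_0-NG_2$ with any $N\ge1$.

For the first choice, $\hat G_n\asymp e^{t_*v}(G_0+G_1)$ on $v>R-\Delta$ when $n\ge n_0$. In particular $\hat G_{n_0}\gtrsim e^{sv}$. Induction gives $Q_*^ne^{sv}\lesssim\hat G_{n+n_0}$, which is (a).

For the second choice, take $N$ and then $n_0$ large. Since $G_0\lesssim X^{1/2}G_1$, we get $\hat G_n\le0$ on $R-\Delta<v\le R$ for all $n\ge n_0$. Since $G_0$ has Gaussian decay, $\hat G_{n_0}\le0$ beyond some $R_2$. Induction gives $\hat G_{n+n_0}\lesssim Q_*^n\mathbf 1_{R<v\le R_2}$. Finally, as $n\to\infty$, locally uniformly in $X$,

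$$n^{3/2}(G+\psi_2\partial_X^2G)\to X-NX^{1/2}+\tfrac14N\psi_2X^{-3/2}.$$

The limit exceeds $1$ for large $X$, which proves (b). ∎

Near the attractor $y=i$, put $v=|u|$. One step of the map changes $v$ by $-\omega_i(\theta)+O(e^{-v})$, and $F'=1+O(e^{-v})$. Lemma 1 therefore applies to $\mathcal L$, with $\Sigma=[0,1]$, $\tau_j\theta=\theta_j$, $\alpha_j=\omega_i(\theta_j)$ and $t_*=t_i$.

It also applies to $\mathcal K$. Write $|\gamma|=v+\sigma$ with $\sigma(0)=0$. The admissible shapes $\sigma$ form a compact space in the Hölder-$\frac12$ seminorm. Put

$$\alpha_j(\sigma)=(\sigma-\omega_i)(j/\ell),\qquad\tau_j\sigma(\theta)=(\sigma-\omega_i)(\theta_j)-\alpha_j(\sigma).$$

These maps contract by $\ell^{-1/2}$. Sums of the $\alpha_j$ differ from Birkhoff sums of $-\omega_i$ by a bounded amount, so $\Lambda(t)=\mathcal P_i(-t)$ and $t_*=-t_i$. In both applications $r_*=r_i$.

## IV. CHARACTERIZATION OF COEXISTENCE BY RETURNS TO THE INTERIOR

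We measure the persistence of both species by

$$H_n(\gamma)=\int_0^1w(y_n)\,d\theta,$$

where $y_n$ is the $n$th iterate of $y$ starting from $(\theta,\gamma(\theta))$. For a horizontal line we write $H_n(y)$, and we put $H_n=\int_0^1H_n(y)\,dy$. Since $dy=w\,du$, we have $H_n=\iint w\,\mathcal L^nw\,d\theta\,du$. One step changes $w$ by a bounded factor, so bounded shifts of $n$ change these quantities by bounded factors.

Let $M$ be $\mathcal L/r$ or $\mathcal K/r$. Let $\chi$ be the indicator of the interior region $I_R$, defined by $|u|\le R$ or by $|\gamma(0)|\le R$, with $R$ large. Define

$$Q=(1-\chi)M,\qquad U_n=\chi M^n\chi,\qquad \mathcal R_m=\chi MQ^{m-1}\chi,$$

and

$$E_0=\chi w,\qquad E_k=\chi MQ^{k-1}(1-\chi)w,$$

with $\bar w$ in place of $w$ for curves. The operator $\mathcal R_m$ describes first returns to $I_R$ after $m$ steps. Since $r\ge r_i$ and $w\le e^{-|u|}$, Lemma 1(a) gives

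$$\mathcal R_m\chi\lesssim A_m\chi,\qquad E_m\lesssim A_m\chi. \tag{7}$$

**Proposition 1.** *Either $H_n\asymp\rho^n$ for some $\rho>r$, or $H_n\asymp r^nn^{-1/2}$, or $H_n\asymp r^nn^{-3/2}$.*

*Proof.* Take $M=\mathcal L/r$. Put $V_n=\chi M^nw$, $z_n=\int V_n$, $\tilde z_n=\int U_n\chi$ and $B_n=(n+1)^{-1/2}$. By Eq. (5), $V_n\asymp z_n\chi$. Also $z_{n+1}\asymp z_n$ and $U_n\chi\lesssim V_n$.

*Step 1: a convolution relation.* The function $M^nw$ is a sum over backward orbits. Splitting these at their visits to $I_R$ gives $V_n=\sum_kU_{n-k}E_k$. Writing $n$ as the sum of the lengths of the pieces gives

$$nV_n=\sum_{i+m+j=n}U_i\,m\mathcal R_m\,V_j+\sum_kU_{n-k}\,kE_k. \tag{8}$$

From these identities, Eq. (7) and $V_{i+j}\ge U_iV_j$ we obtain

$$z_{i+j}\gtrsim\tilde z_iz_j,\qquad\tilde z\lesssim z\lesssim\tilde z*A, \tag{9}$$

where $*$ is convolution. We also obtain the upper bound in

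$$(n+1)z_n\asymp(z*B*z)_n. \tag{10}$$

For the lower bound, use the attractor with $r_i=r$. By accessibility, each point of $I_R$ has a backward orbit of length at most some $k_0$ ending in $R_1\le v\le R_1+\Delta$. By Lemma 1(b), for $m\ge m_0$, the continuations of length $m$ that avoid $I_R$ and end in $v\le R_2$ have total weight $\gtrsim A_m$. Each can be continued to $I_R$ in at most $k_0$ further steps. Hence

$$\sum_{k'\le k_0}\sum_{k\le2k_0}U_{k'}\mathcal R_{m+k}\chi\gtrsim A_m\chi\qquad(m\ge m_0).$$

Now use $U_iU_{k'}\le U_{i+k'}$ and Eq. (8) at the times $n+m_0+k+k'$. This gives $(n+1)z_n\gtrsim(\tilde z*B*z)_n$. Since $A*B\lesssim B$, Eq. (9) gives $z*B\lesssim\tilde z*B$. This proves Eq. (10).

*Step 2: the generating function.* Let $W(s)=\sum z_ns^{n+1}$ have radius of convergence $s_0>0$. Equation (10) gives $z_n\gtrsim A_n$, so $s_0\le1$. It also gives

$$-(1/W)'\asymp(1-s)^{-1/2}\qquad(s_0/2\le s<s_0). \tag{11}$$

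We use an elementary Tauberian fact. If a nonnegative sequence has generating function $\asymp(1-s)^{-\mu}$ near $1$, with $\mu>0$, then its partial sums are $\asymp n^\mu$ for large $n$. For the upper bound, evaluate at $e^{-1/n}$. For the lower bound, evaluate at $e^{-K/n}$ with $K$ large. The tail beyond $n$ is then at most $e^{-K/2}$ times the value at $e^{-K/2n}$.

*Step 3: the case $s_0=1$.* Let $S_n=\sum_{i\le n}z_i$. If $W(1)<\infty$, then $S_n\asymp1$, and we put $\alpha=3/2$. Otherwise Eq. (11) gives $W\asymp(1-s)^{-1/2}$, so $S_n\asymp\sqrt n$, and we put $\alpha=1/2$. In both cases Eq. (10) gives

$$z_n\gtrsim n^{-3/2}S_{\lfloor n/2\rfloor}^2\asymp n^{-\alpha}.$$

For the upper bound, split Eq. (10) according to whether the index of $B$ exceeds $\varepsilon n$. If it does not, one of the other two indices is at least $n/3$. Since $S_n\lesssim\sqrt n$, for large $n$ we get

$$z_n\le C_\varepsilon n^{-\alpha}+C\sqrt\varepsilon\max_{n/3\le i\le n}z_i,$$

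with $C$ independent of $\varepsilon$. For small $\varepsilon$, this bounds $\max_{i\le n}i^\alpha z_i$ uniformly in $n$. Thus $z_n\asymp n^{-\alpha}$.

*Step 4: the case $s_0<1$.* Put $\lambda=1/s_0$. By Eq. (10), the partial sums $W_N$ of $W$ satisfy $W_N'\le CW_N^2$ on $[s_0,(1+s_0)/2]$. If $W(s_0)$ were finite, they would stay bounded on an interval beyond $s_0$, which is impossible. So Eq. (11) gives $W\asymp(s_0-s)^{-1}$. By Eq. (9) the same holds for the generating function of $\tilde z$. Hence $\sum_{i\le n}\tilde z_i\lambda^{-i}\asymp n$.

Iterating Eq. (9) gives $z_{ki}\ge(c\tilde z_i)^kz_0$. Therefore $\tilde z_i\lesssim\lambda^i$, and then $z_n\lesssim\lambda^n$. It follows that, for small $c_1$, the set

$$\mathcal S=\{1\}\cup\{i\ge1:\tilde z_i\ge c_1\lambda^i\}$$

has positive lower density. Schnirelmann's theorem [15] says that every positive integer is a sum of a bounded number of elements of a set that has positive lower density and contains $1$. For $i\in\mathcal S$ we have $z_{i+j}\gtrsim\lambda^iz_j$, uniformly in $j$. Hence $z_n\asymp\lambda^n$.

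*Step 5: return to $H_n$.* Clearly $r^{-n}H_n\gtrsim z_n$. Conversely, with $t=\max(t_0,t_1)<1$, Lemma 1(a) gives

$$M^nw=Q^nw+\sum_{j=1}^nQ^{n-j}V_j\lesssim(A*z)_n(1+|u|)e^{t|u|}.$$

The right side is integrable against $w$, and $A*z\asymp z$ in all three cases. So $H_n\asymp r^nz_n$. ∎

The next criterion selects the third case and needs no average over lines.

**Proposition 2.** *Let $V>0$ be a function of admissible curves, bounded above and below on each $I_R$. Suppose that $\mathcal KV\le(r-c\bar w)V$ for some $c>0$. Then $H_n(\gamma)\asymp r^nn^{-3/2}$ uniformly on each $I_R$, and $H_n\asymp r^nn^{-3/2}$.*

*Proof.* Take $M=\mathcal K/r$, and note that $H_n(\gamma)\asymp\mathcal K^n\bar w(\gamma)$. The lower bound follows from accessibility and Lemma 1(b).

Since $QV\le(1-\chi)V$, induction on $k$ gives $\sum_{m=0}^kQ^m\chi V\le V$. Hence $\sum_m\mathcal R_mV\le(1-c')\chi V$ for some $c'>0$. The functions $Y_n=\chi M^n\bar w$ satisfy

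$$Y_n=\sum_{m=1}^n\mathcal R_mY_{n-m}+E_n.$$

We prove $Y_n\le C(n+N)^{-3/2}V$ by induction. In units of this proposed bound, the terms with $m\le\varepsilon(n+N)$ contribute at most $(1-\varepsilon)^{-3/2}(1-c')$. By Eq. (7), the other terms of the sum contribute $O(\varepsilon^{-3/2}N^{-1/2})$, and $E_n$ contributes $O(N^{3/2}/C)$. Choosing $\varepsilon$ small, then $N$ large, then $C$ large closes the induction.

This bound on horizontal lines gives $\tilde z\lesssim A$. By Eq. (9), $z$ is summable, which is the third case of Proposition 1. ∎

## V. SCALING LAWS FOR THE INTERMINGLED BASINS

### A. Fraction of a basin near the opposite attractor

Let $P_i(\gamma)$ be the measure of those $\theta$ for which the orbit of $(\theta,\gamma(\theta))$ tends to $y=i$.

**Theorem 1.** *For every $0<\kappa<1$ we have $P_0+P_1=1$, $P_1(\gamma)\asymp\bar y$ and $P_0(\gamma)\asymp1-\bar y$, uniformly over admissible curves. For horizontal lines in Eq. (1), the same holds with respect to length in $x$.*

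*Proof.* Let $\nu_t$ be the eigenmeasure of $L(e^{t\omega_0}\,\cdot\,)$, and put $N_t(\gamma)=\int y(\theta)^t\,d\nu_t\asymp\bar y^{\,t}$. Then

$$\mathcal KN_t=e^{\mathcal P_0(t)}N_t\,(1+O(\bar y)).$$

Recall that $\mathcal P_0(\frac12)<0=\mathcal P_0(1)<\mathcal P_0(\frac32)$. Fix $\varepsilon$ small, and stop the chain of curves when $\bar y$ first exceeds $\varepsilon$. Until then, $N_{1/2}$ contracts geometrically in mean, $N_1-N_{3/2}$ is a supermartingale, and $N_1+N_{3/2}$ is a submartingale. The last two are bounded and comparable to $\bar y$.

So a chain that is never stopped tends to $y=0$ almost surely. By optional stopping, the probability of being stopped is $\asymp\bar y$. Thus $1-P_0\lesssim\bar y$, and symmetrically $1-P_1\lesssim1-\bar y$.

Accessibility now bounds $P_1$ below on $\bar y\ge\varepsilon$. This gives $P_1\asymp\bar y$, and likewise $P_0\asymp1-\bar y$. Since $P_0+P_1$ is bounded below on all curves, Lévy's zero–one law gives $P_0+P_1=1$.

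For Eq. (1), $dx=\pi\sin2\pi\theta\,d\theta$ on $[0,\frac12]$. This density is bounded, and it is bounded below on $[\frac18,\frac14]$. The third image of that interval on a horizontal line is an admissible curve. ∎

### B. Uncertain fraction of initial conditions

Define

$$p_y(\delta)=\frac1{2\delta}\,\mathrm{Leb}\{(\theta,\theta'):|\theta-\theta'|\le\delta,\ (\theta,y)\text{ and }(\theta',y)\text{ lie in different basins}\},$$

and $p(\delta)=\int_0^1p_y(\delta)\,dy$. For Eq. (1) we use the same definitions with $x,x'\in[0,1]$.

**Theorem 2.** *For every $0<\kappa<1$, exactly one of the following holds as $\delta\to0$:*

*(i) $p(\delta)\asymp\delta^\phi$, with $0<\phi<\phi_{\rm b}$;*

*(ii) $p(\delta)\asymp\delta^{\phi_{\rm b}}(\ln1/\delta)^{-1/2}$;*

*(iii) $p(\delta)\asymp\delta^{\phi_{\rm b}}(\ln1/\delta)^{-3/2}$.*

*For Eq. (1), the variables $x$ and $\theta$ give the same law.*

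In cases (ii) and (iii) we put $\phi=\phi_{\rm b}$.

*Proof.* Let $\ell^{-n}\le\delta<\ell^{-n+1}$, and divide the circle into $\ell^n$ equal intervals $J$. After $n$ steps, the piece of the line above $J$ becomes an admissible curve $\gamma_J$. The curves of neighboring intervals are a bounded distance apart in $u$.

Suppose that $J$ and $J'$ are at most $\ell$ positions apart. By Theorem 1, the pairs in $J\times J'$ with different outcomes have measure $\asymp\ell^{-2n}\bar w(\gamma_J)$. The set $|\theta-\theta'|\le\delta$ contains every $J\times J$ and is covered by such products. Therefore

$$p_y(\delta)\asymp H_n(y),\qquad\text{uniformly in }y. \tag{12}$$

Now integrate in $y$ and apply Proposition 1. In case (i), $\phi=-\ln\rho/\ln\ell$. It is positive because $H_n\to0$ by Theorem 1.

For Eq. (1), consider the points $\theta$ at distance $\asymp2^{-k}$ from $\{0,\frac12\}$, where $4^k\delta$ is less than a small constant. There $dx/d\theta\asymp2^{-k}$, and $|x-x'|\le\delta$ implies $|\theta-\theta'|\lesssim2^k\delta$. By Eq. (12), these points contribute $\lesssim2^{-k}H_{n-k}(y)$. The remaining values of $x$ contribute $O(\delta)$.

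Since $g(\theta+\frac12)=-g(\theta)$, subadditivity of $x^{t_i}$ gives $Le^{t_i\omega_i}\ge2^{t_i-1}$. So $r>1/2$, and the total contribution, integrated in $y$, is $\lesssim H_n$.

For the lower bound, keep only the pairs in a common dyadic interval of length $2^{-n-2}$ inside $[\frac18,\frac14]$. They contribute $\gtrsim H_{n-1}(\gamma)$, where $\gamma$ is the third image of $[\frac18,\frac14]\times\{y\}$. The integral of this in $y$ is $\asymp H_n$, because $\mathcal L^3(w\mathbf 1_{[1/8,1/4]})\asymp w$. ∎

Under the hypothesis of Proposition 2, the same bounds give law (iii) for each individual $p_y$ with $0<y<1$, in either variable.

### C. Weak competition in the logistic model

Put

$$m=\int g^2,\qquad b=\sum_{k\ge1}\int g(\theta)^2g(\ell^k\theta)\,d\theta,\qquad\beta=\int g^3-b.$$

**Theorem 3.** *For every balanced $g$, $\phi=m\kappa^2/(8\ln\ell)+O(\kappa^3)$. If $\beta\ne0$ and $\kappa$ is sufficiently small, then case (iii) holds, and for every $0<y<1$*

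$$p_y(\delta)\asymp\delta^{\phi_{\rm b}}(\ln1/\delta)^{-3/2},\qquad\phi_{\rm b}\ln\ell=\frac{m\kappa^2}8-\frac{|\beta|\kappa^3}{16}+O(\kappa^4).$$

*The map (1) has $m=0.59\ldots$ and $0.04<-\beta<0.046$.*

*Proof.* Since $Lg=0$, the leading eigenfunction of $L(e^{t\omega_i}\,\cdot\,)$, normalized to have integral $1$, is

$$1+\kappa^2\tbinom t2\sum_{k\ge1}L^k(g^2-m)+O(\kappa^3).$$

Integrating the eigenvalue equation gives

$$e^{\mathcal P_i(t)}=1+\kappa^2m\tbinom t2+(-1)^i\kappa^3\left[\tbinom t3\textstyle\int g^3+t\tbinom t2b\right]+O(\kappa^4). \tag{13}$$

Hence $t_i=\frac12+O(\kappa)$ and $r_i=1-m\kappa^2/8+(-1)^i\beta\kappa^3/16+O(\kappa^4)$. This gives the expansion of $\phi_{\rm b}$.

We now construct the function required by Proposition 2. For $t,s\in[0,1]$, let $h(y)=y^t(1-y)^s$. One step of the map multiplies $h$ by

$$\Omega_y(\theta)=(1+\kappa g(1-y))^t(1-\kappa gy)^s.$$

Freeze $y$, and let $\mu(y)$ and $\nu_y$ be the leading eigenvalue and eigenmeasure of $L(\Omega_y\,\cdot\,)$. As functionals on Lipschitz functions, $\nu_y-\mathrm{Leb}$ and $\partial_y\nu_y$ are $O(\kappa)$, and both annihilate constants. In the $C^2$ norm in $y$,

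$$\mu(y)=1+\kappa^2m\left[\tbinom t2(1-y)^2+\tbinom s2y^2-tsw\right]+O(\kappa^3).$$

Subtracting the linear interpolation of the endpoint values yields

$$\mu(y)=(1-y)e^{\mathcal P_0(t)}+ye^{\mathcal P_1(s)}-w\left[\kappa^2m\tbinom{t+s}2+O(\kappa^3)\right]. \tag{14}$$

Let $h_\gamma$ be the restriction of $h$ to a curve, and put $V_0(\gamma)=\nu_{\bar y}(h_\gamma)$. The Lipschitz constant of $h_\gamma$ is $O(\kappa V_0)$, and $\bar y$ changes by $O(\kappa\bar w)$ in one step. So replacing $\nu_{\bar y(\gamma_j)}$ by $\nu_{\bar y(\gamma)}$ in $V_0(\gamma_j)$ costs $O(\kappa^3\bar wV_0)$. Moreover $\ell^{-1}\sum_jh_{\gamma_j}=L(\Omega_{y(\cdot)}h_\gamma)$, and

$$\Omega_{y(\theta)}(\theta)-\Omega_{\bar y}(\theta)=-\kappa(t+s)\bar w\,g(\theta)(\gamma(\theta)-\gamma(0))+O(\kappa^3\bar w).$$

Consequently

$$\mathcal KV_0=V_0\left[\mu(\bar y)-\kappa(t+s)\bar w\int g\gamma+O(\kappa^3\bar w)\right].$$

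To remove the middle term, let $Z(\gamma)=\sum_{k\ge0}\int g\,L^k\gamma=O(\kappa)$. By balance, $\ell^{-1}\sum_j\gamma_j=L\gamma+O(\kappa^2)$ in the Lipschitz norm. So $\mathcal KZ=Z-\int g\gamma+O(\kappa^2)$. One step changes $V_0$ and $\bar w$ by factors $1+O(\kappa)$. Therefore $V=V_0[1-\kappa(t+s)\bar wZ]$ satisfies

$$\mathcal KV=\left[\mu(\bar y)+O(\kappa^3\bar w)\right]V,\qquad V\asymp h(\bar y), \tag{15}$$

uniformly in $t,s\in[0,1]$.

Taking $t=s=\frac12$ gives $H_n\lesssim(1-m\kappa^2/8+O(\kappa^3))^n$. Together with $\phi\le\phi_{\rm b}$, this proves the first assertion.

Now let $\beta\neq0$. After exchanging the species if necessary, we have $r_0-r_1=|\beta|\kappa^3/8+O(\kappa^4)$. Take $t=t_0$ and $s=t_1+K\kappa$. For a large fixed $K$, the term $\kappa^2m\binom{t+s}2$ exceeds the cubic errors in Eqs. (14) and (15) by at least $\kappa^3$. Also $e^{\mathcal P_1(s)}=r_1+O(K^2\kappa^4)\le r$ for small $\kappa$. Thus $\mathcal KV\le(r-\kappa^3\bar w)V$, and Proposition 2 applies.

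It remains to treat Eq. (1), for which $\int g^3=0$. In terms of Bessel functions,

$$g=\sum_{n\ \rm odd}c_n\cos2\pi n\theta,\qquad c_n=2(-1)^{(n+1)/2}J_n(3\pi/2),$$

$$g^2=m+\sum_{n\ \rm even}d_n\cos2\pi n\theta,\qquad d_n=(-1)^{n/2+1}J_n(3\pi),$$

where $n\geq1$ and $m=(1-J_0(3\pi))/2$. So $2b=\sum_{n\ \rm odd}c_n\sum_{k\ge1}d_{2^kn}$. To three decimals, the power series give

$$c_1,c_3,c_5,c_7=0.563,\ 0.812,\ -0.446,\ 0.078,$$

$$d_2,d_4,\dots,d_{16}=0.219,\ 0.272,\ 0.116,\ -0.322,\ 0.159,\ -0.040,\ 0.006,\ -0.001.$$

These terms contribute $0.086$ to $2b$, with a rounding error below $0.004$. The others contribute less than $0.001$, since $|c_n|\le4/\pi$ and $|d_n|\le(3\pi/2)^n/n!$. Hence $0.04<b<0.046$. ∎

For comparison, insert $\lambda_\perp=\mathcal P_i'(0)$, $2D=\mathcal P_i''(0)$ and $\lambda_\parallel=\ln 2$ into the formula of Ott *et al.* For the map (1), Eq. (13) gives $\phi\ln2=m\kappa^2/8\pm b\kappa^3/8+O(\kappa^4)$, with the sign depending on the attractor. That formula is therefore exact to leading order and incorrect at the next.

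### D. Weak competition in Kan's model

In Kan's model the symmetry $(\theta,y)\mapsto(\theta+\frac12,1-y)$ gives $\mathcal P_0=\mathcal P_1=\mathcal P$, and $\beta=0$. The law is decided at fourth order, by a mechanism analogous to the bound state of a weak one-dimensional potential [16].

**Theorem 4.** *For $\ell=3$, $g=\cos2\pi\theta$ and all sufficiently small $\kappa$, case (i) holds, with*

$$\phi=\phi_{\rm b}-\frac{169\,\kappa^6}{36864\,\ln3}+O(\kappa^7).$$

*Proof.* In this proof $\mathcal L$ acts on densities with respect to $d\theta\,dy$, and $\partial=\partial_y$. By Lagrange's formula, the map $y\mapsto y+aw$ sends a density $f$ to $\sum_k(-a)^k\partial^k(w^kf)/k!$. Here

$$Lg=0,\qquad Lg^2=\tfrac12,\qquad Lg^3=\tfrac14g,\qquad Lg^4=\tfrac38.$$

Take $f=w^{-1-s}$. Then $q=-\partial^3(w^3f)/(24f)$ is a polynomial in $y$. Put

$$S_0=f\left(1+\tfrac{17}{12}\kappa^2w+\kappa^3gq\right).$$

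The quotient $\mathcal LS_0/f$ is analytic in $\kappa$ and $y$, including at $y=0,1$. Expanding it gives

$$\mathcal LS_0=S_0+\frac{\kappa^2}4\partial^2(w^2f)+\kappa^4\left[\frac{\partial^4(w^4f)}{64}+\frac{\partial(w\,\partial^3(w^3f))}{48}+\frac{17\,\partial^2(w^3f)}{48}\right]+O(\kappa^5)f, \tag{16}$$

with the remainder controlled in $C^1$.

After division by $f$, the action of $\mathcal L$ at $y=i$ is $L(e^{s\omega_i}\,\cdot\,)$. So $1+\kappa^3gq(i)$ is an eigenfunction of this operator up to $O(\kappa^5)$. By the spectral gap it differs from an exact leading eigenfunction by some $\varrho_i(\theta)=O(\kappa^5)$, and

$$e^{\mathcal P(s)}=1+\frac{\kappa^2}4s(s-1)+\kappa^4s(s-1)(s-2)\left[\frac{s-3}{64}+\frac s{48}\right]+O(\kappa^5).$$

It follows that $t_0=t_1=\frac12-\kappa^2/24+O(\kappa^3)$.

Let $s=\frac12-c\kappa^2$ with $0\le c\le1$. The identity $\partial^2w^k=k(k-1)w^{k-2}-2k(2k-1)w^{k-1}$ gives

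$$\begin{aligned}
\partial^2(w^2f)/f&=s(s-1)-2c\kappa^2w+O(\kappa^4),\\
\partial^4(w^4f)/f&=-\tfrac{15}{16}-15w+120w^2+O(\kappa^2),\\
\partial(w\,\partial^3(w^3f))/f&=\tfrac3{16}-\tfrac32w+12w^2+O(\kappa^2),\\
\partial^2(w^3f)/f&=\tfrac34w-6w^2+O(\kappa^2).
\end{aligned}$$

Set $S=S_0+f[(1-y)\varrho_0+y\varrho_1]$. Then $(\mathcal LS-e^{\mathcal P(s)}S)/f$ vanishes at $y=0$ and $y=1$, so its remainder is $O(\kappa^5w)$. The terms in $w^2$ cancel in Eq. (16), and we are left with

$$\mathcal LS-e^{\mathcal P(s)}S=\kappa^4wf\left[\frac{17}{192}-\frac c2+O(\kappa)\right]. \tag{17}$$

Take $c_\pm=\frac{17}{96}\pm C\kappa$ with $C$ large, and let $s_\pm$ be the corresponding values of $s$. Both lie in $(0,t_0)$ for small $\kappa$. As a density in $u$, $S$ is comparable to $e^{s|u|}$.

For $c_+$, expression (17) is negative, and so $H_n\lesssim e^{n\mathcal P(s_+)}$.

For $c_-$, it is positive, so $\mathcal L^nS\ge e^{n\mathcal P(s_-)}S$. Since $s_-<t_0$, Lemma 1(a) gives the bound on $E_k$ in Eq. (7) with $S$ in place of $w$. Therefore

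$$e^{n\mathcal P(s_-)}\lesssim r^n(z*A)_n\asymp H_n.$$

Finally, $t_0-s_\pm=\frac{13}{96}\kappa^2+O(\kappa^3)$ and $\mathcal P''=\kappa^2/2+O(\kappa^4)$. Hence

$$\mathcal P(s_\pm)-\ln r=\frac{\kappa^2}4\left(\frac{13\kappa^2}{96}\right)^2+O(\kappa^7)=\frac{169\kappa^6}{36864}+O(\kappa^7).$$

So $H_n$ is in the first case of Proposition 1, with $\ln\rho-\ln r$ equal to this quantity. ∎

## VI. CONCLUSIONS

For balanced competition maps, the basin fraction is comparable to the distance from the attractor, and the uncertain fraction obeys one of three laws. The law depends on whether long coexistence is sustained by repeated returns to intermediate proportions or by one long episode in which a species is rare.

For weak competition the two standard models behave differently. In the logistic model the attractors are slightly inequivalent. The one with the larger $r_i$ fixes the exponent through Eq. (3), so thermodynamic quantities of the base map do determine it, and the power law acquires a factor $(\ln1/\delta)^{-3/2}$. In Kan's model the returns dominate and lower the exponent.

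Keller [5] noted that the exponents measured in [4] at small $\kappa$ are roughly twice the random-walk prediction. Theorem 3 shows that the true ratio tends to $1$. The function in law (iii) has logarithmic slope $\phi+3/(2\ln(1/\delta))$, which suggests that fits over a finite range overestimate $\phi$. We have not tracked the constants needed to test this against the data.

Theorems 1 and 2 hold for all $0<\kappa<1$, but Theorem 2 concerns the average over lines. Theorems 3 and 4 require small $\kappa$, and we give no explicit threshold. We have not exhibited an example of the borderline law (ii). Whether the logistic model changes law as $\kappa$ grows remains open.
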